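\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title{On the homological algebra of cosheaves of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Cosh}{\mathrm{Cosh}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{constr}[thm]{Construction}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}

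\begin{document}

\begin{abstract}
We prove that on a completely metrizable space every cosheaf of modules is a quotient of a flabby cosheaf, and that cosheaves form a regular category. This category is abelian if and only if the space contains no nondegenerate continuum. In all cases the section functors have left derived functors, and for constant coefficients these give Steenrod--Sitnikov homology. If the space is also locally compact and finite-dimensional, the unbounded derived categories of cosheaves and of sheaves are equivalent.
\end{abstract}

\subjclass[2020]{18F20, 18G80, 55N07, 55N30}
\keywords{cosheaf, regular category, derived category, Steenrod homology, Verdier duality}

\maketitle

\section{Introduction}

Let $X$ be a topological space and let $R$ be a nonzero ring. A \textit{precosheaf} is a covariant functor $F$ from the open subsets of $X$ to left $R$-modules. It is a \textit{cosheaf} if, for every family of open sets $U_i$ with union $U$, the sequence
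\[\textstyle\bigoplus_{i,j}F(U_i\cap U_j)\overset{\partial}\longrightarrow\bigoplus_iF(U_i)\longrightarrow F(U)\longrightarrow 0\]
is exact. A cosheaf is \textit{flabby} if all the maps $F(U)\to F(X)$ are injective. We write $\Cosh(X)$ and $\Sh(X)$ for the categories of cosheaves and of sheaves of $R$-modules. The basic references are \cite{Br68} and \cite[Chapters V and VI]{Br97}.

Sheaves form an abelian category with enough injectives, and cohomology is obtained by deriving the section functors. The proofs rest on the exactness of filtered colimits. They cannot be dualized, since cofiltered limits of modules are not exact. This leaves the problem of whether cosheaves of modules have a homological algebra of their own. It consists of the following questions.
\begin{itemize}
\item[(Q1)] Is $\Cosh(X)$ abelian, and does it have enough projectives?
\item[(Q2)] Do the functors $F\mapsto F(U)$ have left derived functors, defined for all cosheaves? If so, which homology theory do they give for constant coefficients?
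\item[(Q3)] Is there a derived category of cosheaves, and is it equivalent to the derived category of sheaves when $X$ is locally compact and finite-dimensional?
\end{itemize}

Earlier work avoids the difficulty by restricting or changing the objects. Bredon \cite{Br68} constructs associated cosheaves for a special class of precosheaves, and his comparison theorems assume homological local connectedness. Schneiders \cite{Schn} and Prasolov \cite{Pr21} use cosheaves with values in pro-modules, so their homology takes values in pro-modules as well. Curry \cite{Cu} proves a derived equivalence between cellular sheaves and cellular cosheaves. Lurie's form of Verdier duality \cite[Theorem 5.5.5.1]{Lu} holds on all locally compact Hausdorff spaces, but it concerns cosheaves with values in a stable $\infty$-category, not complexes of cosheaves of modules. For $\Cosh(X)$ itself, cosheafification is known to exist \cite{Pr16}. Its existence alone gives no exactness properties. As far as we know, (Q2) and (Q3) have not been answered before, even for manifolds.

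We answer the three questions for all completely metrizable spaces. This class contains the Polish spaces and the locally compact metrizable spaces. The answer to (Q1) is negative, apart from two totally disconnected situations:
\begin{itemize}
\item[(A1)] $\Cosh(X)$ is abelian if and only if $X$ contains no continuum with more than one point. It has enough projectives if and only if $X$ has a basis of compact open sets (Theorems \ref{thm:abelian} and \ref{thm:proj}).
\end{itemize}
Nevertheless, the other two answers are positive:
\begin{itemize}
\item[(A2)] The left derived functors exist. For a constant cosheaf they give Steenrod--Sitnikov homology, with no assumption of local connectedness, local compactness or finite dimension (Corollary \ref{cor:derived} and Theorem \ref{thm:steenrod}).
\item[(A3)] If $X$ is locally compact and finite-dimensional, there is an equivalence of unbounded derived categories $\D(\Cosh(X))\simeq\D(\Sh(X))$ (Theorem \ref{thm:verdier}).
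\end{itemize}

The common source of these results is Theorem \ref{thm:main}, which says that $\Cosh(X)$ is a regular category with enough flabby objects. To prove it, we split a section into smaller and smaller pieces and pass to the limit of the resulting tower of finite sets. Completeness has been used in a related way for cosheaves of sets by Funk \cite{Fu}. Derived categories of additive regular categories are studied in \cite{HKRW}; we prove the few formal facts about them that we need.

Throughout, complexes are graded homologically. A sequence of precosheaves is \textit{sectionwise exact} if it is exact on every open set, and a morphism is \textit{surjective} if it is so on every open set. We write $\Ker$ for the sectionwise kernel and $\ker$ for the kernel in $\Cosh(X)$. A \textit{compactum} is a compact metrizable space, and a \textit{continuum} is a connected compactum. The module of locally constant functions $T\to R$ is denoted by $\LC(T,R)$.

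\section{Flabby covers on completely metrizable spaces}\label{sec:covers}

We call a precosheaf $F$ \textit{decomposable} if $\bigoplus_iF(U_i)\to F(\bigcup_iU_i)$ is surjective for every family of open sets. These are Bredon's epiprecosheaves. The empty family shows that $F(\emptyset)=0$. When all the maps $F(U)\to F(X)$ are injective, we regard them as inclusions. The following facts hold on any space.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[{\rm 1)}]
\item Cosheaves are closed under colimits of precosheaves. In particular, the epimorphisms of $\Cosh(X)$ are the surjective morphisms.
\item \cite{Pr16} The inclusion of cosheaves into precosheaves has a right adjoint $c$. Hence limits in $\Cosh(X)$ are obtained by applying $c$ to sectionwise limits.
\item Let $F$ be a precosheaf for which all the maps $F(U)\to F(X)$ are injective. Then $F$ is a cosheaf if and only if it is decomposable and $F(U)\cap F(V)=F(U\cap V)$ for all open sets $U,V$.
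\item Let $0\to K\to F\to G\to 0$ be a sectionwise exact sequence of precosheaves.
\begin{enumerate}[{\rm (a)}]
\item If $K$ and $G$ are decomposable, so is $F$.
\item If $F$ and $G$ are cosheaves, then $K$ is decomposable.
\item If $F$ and $G$ are flabby cosheaves, so is $K$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
1) Colimits commute with direct sums and cokernels.

3) Necessity follows from the cosheaf condition for the family $\{U,V\}$. Conversely, suppose that $s_1+\dots+s_k=0$ with $s_i\in F(U_i)$. Then
\[\textstyle s_k\in F(U_k)\cap F(\bigcup_{i<k}U_i)=\sum_{i<k}F(U_i\cap U_k).\]
Modulo the image of $\partial$ we may therefore assume that $s_k=0$. Induction on $k$ shows that $(s_i)$ lies in the image of $\partial$.

4) For (a), decompose the image in $G$ of a section of $F$, lift the pieces, and decompose the remainder in $K$.

For (b), write $s\in K(\bigcup_iU_i)$ as the sum of a family $(s_i)\in\bigoplus_iF(U_i)$. The image of this family in $\bigoplus_iG(U_i)$ has sum zero, so it equals $\partial g$ for some $g$. Lift $g$ to $f\in\bigoplus_{i,j}F(U_i\cap U_j)$. Then $(s_i)-\partial f$ belongs to $\bigoplus_iK(U_i)$ and has sum $s$.

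For (c), the flabbiness of $G$ gives $K(U)=K(X)\cap F(U)$. Now apply (b) and 3).
\end{proof}

This section is devoted to the following theorem.

\begin{thm}\label{thm:main}
Let $X$ be a completely metrizable space. Then:
\begin{enumerate}[{\rm (1)}]
\item every cosheaf on $X$ is a quotient of a flabby cosheaf;
\item every epimorphism in $\Cosh(X)$ is the cokernel of its kernel;
\item epimorphisms in $\Cosh(X)$ are stable under pullback.
\end{enumerate}
In particular, $\Cosh(X)$ is a regular category.
\end{thm}

We first describe the flabby cosheaves that will be used. Let $C$ be a zero-dimensional compactum and let $\pi:C\to X$ be continuous. The support $\supp f=\{f\neq0\}$ of a locally constant function on $C$ is clopen. Put
\[P_\pi(V)=\{f\in\LC(C,R)\mid \pi(\supp f)\subseteq V\}.\]
Every open cover of $\supp f$ is refined by a finite partition into clopen sets, so $P_\pi$ is decomposable. By Lemma \ref{lem:basic}, it is a flabby cosheaf. A direct sum of cosheaves of the form $P_\pi$ will be called \textit{elementary}. Elementary cosheaves are flabby.

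\begin{constr}\label{constr:tower}
Fix a complete metric on $X$. Let $K$ be a decomposable precosheaf, let $U$ be a nonempty open set, and let $s\in K(U)$. We define a tower of finite sets $W_0\leftarrow W_1\leftarrow\cdots$, together with a nonempty open set $U_w$ and a section $s_w\in K(U_w)$ for each $w\in W_n$.
\begin{enumerate}[(i)]
\item $W_0$ has a single element $w$, with $U_w=U$ and $s_w=s$.
\item Let $w\in W_n$. The set $U_w$ is covered by the nonempty open sets of diameter at most $2^{-n}$ whose closures lie in $U_w$. Since $K$ is decomposable, there is a finite nonempty family of such sets $U_v$, with sections $s_v\in K(U_v)$, such that $s_w=\sum_vs_v$ in $K(U_w)$. These indices $v$ form the fibre of $W_{n+1}\to W_n$ over $w$.
\end{enumerate}

Let $C=\varprojlim W_n$. It is a zero-dimensional compactum. For $w\in W_n$, let $[w]\subseteq C$ be the preimage of $w$. It is clopen, and it is nonempty because the maps of the tower are surjective.

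For $z=(w_n)\in C$, completeness shows that $\bigcap_nU_{w_n}=\bigcap_n\overline{U_{w_n}}$ consists of one point. We denote this point by $\pi(z)$. We have $\pi([w])\subseteq U_w$, so $\pi:C\to X$ is continuous.
\end{constr}

\begin{prop}\label{prop:cover}
On a completely metrizable space, every decomposable precosheaf $K$ receives a surjective morphism from an elementary cosheaf. Consequently, $cK\to K$ is surjective.
\end{prop}

\begin{proof}
Given $s\in K(U)$ with $U\neq\emptyset$, we use Construction \ref{constr:tower} to define a morphism $\varphi:P_\pi\to K$ whose image contains $s$.

Let $f\in P_\pi(V)$. The set $\pi(\supp f)$ is compact, so $V$ contains its $\varepsilon$-neighbourhood for some $\varepsilon>0$. If $[w]\subseteq\supp f$, then $U_w$ meets $\pi(\supp f)$. Hence, for all large $n$, the function $f$ has a constant value $f(w)$ on $[w]$ for each $w\in W_n$, and $U_w\subseteq V$ whenever $f(w)\ne0$. For such $n$ put
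\[\varphi_V(f)=\sum_{w\in W_n,\ f(w)\neq0}f(w)\,s_w\ \in K(V).\]
By the relations $s_w=\sum_vs_v$, the sum does not change when $n$ is replaced by $n+1$. We can therefore use the same $n$ for any finite number of functions. It follows that $\varphi_V$ is $R$-linear and natural in $V$. The constant function $1$ belongs to $P_\pi(U)$, and $\varphi_U(1)=s$.

The sum of these morphisms over all pairs $(U,s)$ is surjective. Its source is a cosheaf, so it factors through $cK\to K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Cosheaves are decomposable, so (1) follows from Proposition \ref{prop:cover}.

Let $e:F\to G$ be an epimorphism of cosheaves. By Lemma \ref{lem:basic}, the precosheaf $\Ker e$ is decomposable. Hence $\ker e=c(\Ker e)\to\Ker e$ is surjective. Since cokernels are computed sectionwise, we obtain (2).

Let $H\to G$ be any morphism of cosheaves, and let $B$ be the sectionwise fibre product of $F$ and $H$ over $G$. The sequence $0\to\Ker e\to B\to H\to0$ is sectionwise exact, so $B$ is decomposable. The pullback of $e$ in $\Cosh(X)$ is the composite $cB\to B\to H$, and both maps are surjective. This proves (3).
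\end{proof}

\section{Cosheaf homology and Steenrod--Sitnikov homology}\label{sec:homology}

For the rest of the paper, $X$ is completely metrizable.

An additive contravariant functor $M$ from $\Cosh(X)$ to abelian groups is \textit{effaceable} if every element of every $M(G)$ is annihilated by some epimorphism $G'\to G$. If $M'\to M\to M''$ is exact and $M'$, $M''$ are effaceable, then $M$ is effaceable, since epimorphisms compose.

For a complex of cosheaves $F$, let $h_n(F)$ be the functor $G\mapsto H_n\Hom(G,F)$. We say that $F$ is \textit{exact in degree $n$} if $h_n(F)$ is effaceable, and that $F$ is \textit{acyclic} if it is exact in every degree. By the long exact homology sequence, the acyclic complexes form a triangulated subcategory of the homotopy category. A \textit{quasi-isomorphism} is a chain map with acyclic cone. Equivalently, it induces maps on all $h_n$ with effaceable kernels and cokernels.

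We define $\D(\Cosh(X))$ as the Verdier quotient of the homotopy category by the acyclic complexes, formed in a larger universe if necessary. A complex is \textit{bounded below} if $F_n=0$ for $n\ll0$. Such complexes give in the same way a category $\D_+(\Cosh(X))$.

\begin{lemma}\label{lem:complexes}
\begin{enumerate}[{\rm (a)}]
\item A complex $F$ is exact in degree $n$ if and only if $F_{n+1}\to\ker d_n$ is an epimorphism.
\item If $Q\to F$ is a degreewise epimorphism of complexes with kernel $F'$, then $\cone(F'\to Q)\to F$ is a quasi-isomorphism.
\item If $F_n=0$ for $n<m$, there is a quasi-isomorphism $P\to F$ with all $P_n$ flabby and $P_n=0$ for $n<m$.
\item A bounded below complex of flabby cosheaves is acyclic if and only if it is sectionwise exact.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $h_n(F)$ is effaceable, and apply this to the class of $\ker d_n\to F_n$. We find an epimorphism onto $\ker d_n$ that factors through $F_{n+1}$. Conversely, a cycle $G\to\ker d_n$ becomes a boundary on the pullback of $F_{n+1}\to\ker d_n$. This pullback maps epimorphically onto $G$ by Theorem \ref{thm:main}(3).

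(b) The sequence $0\to\Hom(-,F')\to\Hom(-,Q)\to\Hom(-,F)$ is exact. By Theorem \ref{thm:main}(3), the cokernel of the last map is a complex of effaceable functors. Its homology functors are the functors $h_n$ of the cone of $\cone(F'\to Q)\to F$.

(c) Put $P_n=0$ for $n<m$. Suppose that $P$ and the chain map $f:P\to F$ are defined in degrees less than $n$. Let $L$ be the kernel of the differential of the cone,
\[F_n\oplus P_{n-1}\to F_{n-1}\oplus P_{n-2},\qquad (x,p)\mapsto(dx+fp,-dp).\]
Choose an epimorphism $P_n\to L$ with $P_n$ flabby, and write its composite with $L\to F_n\oplus P_{n-1}$ as $(f_n,-d_n)$. This extends $P$ and $f$ to degree $n$. By (a), it makes the cone exact in degree $n$.

(d) Let $P$ be such a complex, and suppose that $\Ker d_n$ is a flabby cosheaf. This holds for $n\ll0$. Then $\Ker d_n=\ker d_n$, so both kinds of exactness in degree $n$ mean that $P_{n+1}\to\Ker d_n$ is surjective. In that case $\Ker d_{n+1}$ is a flabby cosheaf by Lemma \ref{lem:basic}. We conclude by induction on $n$.
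\end{proof}

We will use a standard property of Verdier quotients.

\begin{lemma}\cite[Section 10.2]{KS06}\label{lem:quotient}
Let $\mathcal T'$ and $\mathcal N$ be strictly full triangulated subcategories of a triangulated category $\mathcal T$. Suppose that every object of $\mathcal T$ receives a morphism with cone in $\mathcal N$ from an object of $\mathcal T'$, or that every object of $\mathcal T$ admits such a morphism to an object of $\mathcal T'$. Then $\mathcal T'/(\mathcal T'\cap\mathcal N)\to\mathcal T/\mathcal N$ is an equivalence.
\end{lemma}

By Lemmas \ref{lem:complexes} and \ref{lem:quotient}, $\D_+(\Cosh(X))$ is equivalent to the homotopy category of bounded below complexes of flabby cosheaves modulo the sectionwise exact ones. Evaluation on an open set $U$ passes to this quotient. It therefore has a left derived functor $\D_+(\Cosh(X))\to\D(R)$. We put
\[H_n(U;F)=H_n(P(U)),\]
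where $P\to F$ is any quasi-isomorphism from a bounded below complex of flabby cosheaves.

\begin{cor}\label{cor:derived}
The functors $H_n(U;-)$ on $\Cosh(X)$ have the following properties:
\begin{enumerate}[{\rm (i)}]
\item $H_0(U;F)=F(U)$, and $H_n(U;F)=0$ for $n<0$;
\item $H_n(U;F)=0$ for $n>0$ if $F$ is flabby;
\item an epimorphism $F\to F''$ with kernel $F'$ induces a natural long exact sequence
\[\cdots\to H_1(U;F)\to H_1(U;F'')\to F'(U)\to F(U)\to F''(U)\to0.\]
\end{enumerate}
\end{cor}

\begin{proof}
Choose $P\to F$ with $P_n=0$ for $n<0$. By Lemma \ref{lem:complexes}(a), the maps $P_0\to F$ and $P_1\to\ker(P_0\to F)$ are epimorphisms. Theorem \ref{thm:main}(2) gives $F=\coker(P_1\to P_0)$, which proves (i). For (ii), take $P=F$. Statement (iii) follows from Lemma \ref{lem:complexes}(b).
\end{proof}

Let $A$ be an $R$-module. The \textit{constant cosheaf} $A_X$ is obtained by applying $c$ to the constant precosheaf with value $A$. It is characterized by the formula
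\[\Hom(F,A_X)=\Hom_R(F(X),A),\qquad F\in\Cosh(X).\]

The Steenrod homology of a compactum $Z$ is given by
\[H^{\St}_n(Z;A)=H_n\,\mathbf R\!\Hom_\Z(\mathbf R\Gamma(Z;\Z),A).\]
Indeed, Massey's chain complex \cite{Ma} is obtained by applying $\Hom_\Z(-,A)$ to a complex of free abelian groups representing $\mathbf R\Gamma(Z;\Z)$, and it computes Steenrod homology by Milnor's uniqueness theorem \cite{Mi}. The \textit{Steenrod--Sitnikov homology} $H_n^{\St}(U;A)$ of a metrizable space $U$ is the direct limit of these groups over the compact subsets $Z\subseteq U$.

\begin{thm}\label{thm:steenrod}
Let $X$ be completely metrizable and let $A$ be an $R$-module. For all open sets $U\subseteq X$ and all $n$, there are isomorphisms
\[H_n(U;A_X)\cong H^{\St}_n(U;A),\]
natural in $U$ and $A$. In particular, $A_X(U)\cong H_0^{\St}(U;A)$.
\end{thm}

\begin{proof}
We construct an explicit flabby resolution of $A_X$. The first claim is a well-known case of cohomological descent; compare \cite[Lecture III]{Scho}.

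\begin{claim}\label{claim:descent}
Let $T\to Z$ be a continuous surjection of compacta with $T$ zero-dimensional, and let $T_n$ be its $(n+1)$-fold fibre power. Then the cochain complex $\LC(T_\bullet,\Z)$ consists of free abelian groups and represents $\mathbf R\Gamma(Z;\Z)$, compatibly with restriction to closed subsets of $Z$.
\end{claim}

Let $g_n:T_n\to Z$ be the projections. Consider the complex of sheaves
\[0\to\Z\to g_{0*}\Z\to g_{1*}\Z\to\cdots.\]
Its stalk at a point with fibre $E$ is $0\to\Z\to\LC(E,\Z)\to\LC(E^2,\Z)\to\cdots$, and any point of $E$ gives a contraction of this complex. Every sheaf on a zero-dimensional compactum is soft, so the sheaves $g_{n*}\Z$ are soft. We have thus obtained a soft resolution of $\Z$. It commutes with restriction to closed subsets, and its global sections are $\LC(T_\bullet,\Z)$. Finally, $\LC(T_n,\Z)$ is the union of a sequence of finitely generated free groups, each a direct summand of the next. Hence it is free, and the claim is proved.

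\medskip

Fix a metric on $X$. For each $k\geq1$ choose a locally finite cover $\mathcal B_k$ of $X$ by closed sets of diameter at most $1/k$, and give the set $\mathcal B_k$ the discrete topology. Put
\[\textstyle Y=\{(x,(B_k))\in X\times\prod_k\mathcal B_k\mid x\in B_k\text{ for all }k\}.\]
The projection $Y\to X$ is surjective. A compact set $Z\subseteq X$ meets only finitely many members of each $\mathcal B_k$, so its preimage is compact. This preimage maps injectively to $\prod_k\mathcal B_k$, so it is a zero-dimensional compactum. Let $q_n:Y_n\to X$ be the $(n+1)$-fold fibre power of $Y\to X$.

For a zero-dimensional compactum $T$, put $M(T)=\Hom_\Z(\LC(T,\Z),A)$. Its elements are the finitely additive $A$-valued measures on the clopen subsets of $T$. The support of a measure is the complement of the union of the clopen sets on which it restricts to zero. If $T'\subseteq T$ is closed, then $M(T')$ is the submodule of $M(T)$ formed by the measures with support in $T'$. Define
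\[N_n(V)=\varinjlim_{Z\subseteq V\text{ compact}}M(q_n^{-1}Z)=\{\mu\in N_n(X)\mid q_n(\supp\mu)\subseteq V\}.\]
A measure can be split along any finite clopen partition. By Lemma \ref{lem:basic}, each $N_n$ is therefore a flabby cosheaf. The alternating sums of the maps induced by the projections make $N$ a complex. By Claim \ref{claim:descent} and the exactness of direct limits,
\[H_n(N(U))\cong H_n^{\St}(U;A).\]
The total mass $N_0(X)\to A$ vanishes on boundaries, so it defines an augmentation $N\to A_X$.

\begin{claim}\label{claim:resolution}
For every zero-dimensional compactum $C$ and every continuous map $\pi:C\to X$, the functor $\Hom(P_\pi,-)$ sends $\cdots\to N_1\to N_0\to A_X\to0$ to an exact sequence.
\end{claim}

Put $Z=\pi(C)$. Since $N_n$ is flabby, a morphism $P_\pi\to N_n$ is a finitely additive assignment $E\mapsto\mu_E\in N_n(X)$ on the clopen subsets of $C$ such that $\mu_E\in N_n(V)$ for every open $V\supseteq\pi(E)$. This condition means that $q_n(\supp\mu_E)\subseteq\pi(E)$.

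The formula $\nu(E\times E')=\mu_E(E')$ identifies these assignments with the measures $\nu$ on $C\times q_n^{-1}Z$ that vanish on all clopen rectangles $E\times E'$ with $\pi(E)\cap q_n(E')=\emptyset$. These are exactly the clopen rectangles disjoint from $C\times_XY_n$. Hence
\[\Hom(P_\pi,N_n)=M(C\times_XY_n).\]
We also have $\Hom(P_\pi,A_X)=\Hom_R(\LC(C,R),A)=M(C)$. Thus the sequence in the claim is obtained by applying $\Hom_\Z(-,A)$ to
\[0\to\LC(C,\Z)\to\LC(C\times_XY_0,\Z)\to\LC(C\times_XY_1,\Z)\to\cdots.\]
Apply Claim \ref{claim:descent} to the surjection $C\times_XY\to C$. Since $C$ has no higher cohomology, the last complex is an exact complex of free abelian groups. It is therefore contractible, which proves the claim.

\medskip

Products of abelian groups are exact. By Claim \ref{claim:resolution}, the functors $h_n$ of the augmented complex vanish on all elementary cosheaves. By Proposition \ref{prop:cover}, they are effaceable. Hence $N\to A_X$ is a quasi-isomorphism, and $H_n(U;A_X)=H_n(N(U))$.
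\end{proof}

\section{Verdier duality for cosheaves of modules}\label{sec:verdier}

In this section $X$ is locally compact and metrizable, hence completely metrizable. We assume that there is an integer $d\geq0$ such that $H^n_c(U;S)=0$ for all $n>d$, all open sets $U$ and all $S\in\Sh(X)$. This holds if the covering dimension of $X$ is at most $d$.

\begin{thm}\label{thm:verdier}
Under these assumptions, there is an equivalence of triangulated categories
\[\mathbb D:\D(\Cosh(X))\longrightarrow\D(\Sh(X)).\]
For every cosheaf $F$ and every open set $U$, we have $H_n(U;F)\cong H_c^{-n}(U;\mathbb DF)$.
\end{thm}

For a sheaf $S$, let $\Gamma_cS$ be the precosheaf $U\mapsto\Gamma_c(U;S)$. We need three classical facts, for which we refer to \cite[Sections II.16 and V.1]{Br97} and \cite[Chapter II]{KS90}.
\begin{itemize}
\item[(V1)] The functor $\Gamma_c$ is an equivalence from c-soft sheaves to flabby cosheaves. The stalks of a c-soft sheaf are $S_x=\Gamma_c(X;S)/\Gamma_c(X\setminus\{x\};S)$.
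\item[(V2)] A sheaf $S$ is c-soft if and only if $H^1_c(U;S)=0$ for all open $U$. In that case $H^n_c(U;S)=0$ for all $n>0$.
\item[(V3)] The truncated Godement resolution $0\to S\to G^0S\to\dots\to G^dS\to0$ is a resolution by c-soft sheaves, given by additive functors of $S$.
\end{itemize}

\begin{lemma}\label{lem:soft}
\begin{enumerate}[{\rm (a)}]
\item If $\cdots\to S_1\to S_0\to B\to0$ is an exact sequence of sheaves and all $S_n$ are c-soft, then $B$ is c-soft and $\Gamma_c$ sends the sequence to a sectionwise exact one.
\item A complex $S$ of c-soft sheaves is exact if and only if $\Gamma_cS$ is sectionwise exact. In that case $\Gamma_cS$ is acyclic.
\item The functor $\Gamma_c$, applied to complexes of c-soft sheaves, induces an equivalence $\D_+(\Sh(X))\simeq\D_+(\Cosh(X))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $B_0=B$ and $B_{n+1}=\Ker(S_n\to B_n)$. By (V2),
\[H^1_c(U;B_n)\cong H_c^{d+1}(U;B_{n+d})=0\]
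for all $n\geq0$ and all $U$. Both assertions follow.

(b) If $\Gamma_cS$ is sectionwise exact, the formula for stalks in (V1) shows that $S$ is exact. If $S$ is exact, then by (a) its sheaves of cycles are c-soft and $\Gamma_cS$ is sectionwise exact. The sectionwise kernels of the differentials of $\Gamma_cS$ are then cosheaves, so they are also the kernels in $\Cosh(X)$. By Lemma \ref{lem:complexes}(a), $\Gamma_cS$ is acyclic.

(c) Totalizing the finite resolution (V3), we obtain a quasi-isomorphism from any complex of sheaves to a complex of c-soft sheaves. If the first complex lies in degrees $\geq m$, the second lies in degrees $\geq m-d$. By Lemma \ref{lem:quotient}, $\D_+(\Sh(X))$ is the homotopy category of bounded below complexes of c-soft sheaves modulo the exact ones. By (V1) and (b), this agrees with the description of $\D_+(\Cosh(X))$ given after Lemma \ref{lem:quotient}.
\end{proof}

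The passage to unbounded complexes depends on a uniform bound for the length of flabby resolutions.

\begin{prop}\label{prop:length}
Let $F^0,F^1,\dots,F^d$ be cosheaves. Suppose that, for each $0\le i<d$, $F^{i+1}$ is the kernel of an epimorphism $Q_i\to F^i$ with $Q_i$ flabby. Then $F^d$ is flabby.
\end{prop}

\begin{proof}
By Theorem \ref{thm:main}(1), we can continue the construction for all $i\geq d$. The composites $Q_{i+1}\to F^{i+1}\to Q_i$ define a complex $Q$. By Lemma \ref{lem:complexes}(a), $Q\to F^0$ is a quasi-isomorphism. By Theorem \ref{thm:main}(2), we have $F^d=\coker(Q_{d+1}\to Q_d)$. Write $Q=\Gamma_cS$, where $S$ is a complex of c-soft sheaves.

\begin{claim}\label{claim:orth}
If $T$ is a complex of cosheaves in degrees $\geq1$, then every morphism $T\to F^0$ in $\D_+(\Cosh(X))$ is zero.
\end{claim}

Represent the morphism by a quasi-isomorphism $T'\to T$ and a chain map $T'\to F^0$. The complex $T'$ is exact in degrees $\leq0$. Let $T''$ be the complex $\cdots\to T'_3\to T'_2\to\ker d_1\to0$, whose last term is in degree $1$. The map $T''\to T'$ induces isomorphisms on $h_n$ for $n\geq1$. For $n\leq0$, the functors $h_n$ of both complexes are effaceable. Hence $T''\to T'$ is a quasi-isomorphism. Its composite with $T'\to F^0$ is zero for degree reasons, which proves the claim.

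\medskip

Let $S'\subseteq S$ be the subcomplex $\cdots\to S_{d+2}\to\Ker d_{d+1}\to0$, which lies in degrees $\geq d+1$. By (V3), it is quasi-isomorphic to a complex of c-soft sheaves in degrees $\geq1$. By Lemma \ref{lem:soft}(c) and Claim \ref{claim:orth}, the inclusion $S'\to S$ is zero in $\D_+(\Sh(X))$. It also induces isomorphisms on the homology sheaves in degrees greater than $d$. Thus $S$ is exact in these degrees.

Put $B=\coker(S_{d+1}\to S_d)$. We can now apply Lemma \ref{lem:soft}(a) to the exact sequence $\cdots\to S_{d+1}\to S_d\to B\to0$. It shows that $B$ is c-soft and that $\Gamma_cB=\coker(Q_{d+1}\to Q_d)=F^d$. Hence $F^d$ is flabby.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:verdier}]
We extend parts (c) and (d) of Lemma \ref{lem:complexes} to unbounded complexes.

Let $F$ be a complex of cosheaves. Choose epimorphisms $E_n\to F_n$ with $E_n$ flabby. The sum of the complexes $E_n\overset{=}\to E_n$, placed in degrees $n$ and $n-1$, has flabby terms and admits a degreewise epimorphism onto $F$. Iterating this, we obtain complexes $F^0=F,F^1,\dots,F^d$ and degreewise epimorphisms $Q^i\to F^i$ with kernel $F^{i+1}$, where each $Q^i$ has flabby terms. By Proposition \ref{prop:length}, $F^d$ has flabby terms.

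If $P\to F^{i+1}$ is a quasi-isomorphism from a complex of flabby cosheaves, then so is $\cone(P\to Q^i)\to F^i$, by Lemma \ref{lem:complexes}(b). By descending induction on $i$, the complex $F$ receives a quasi-isomorphism from a complex of flabby cosheaves.

Next, let $P$ be an acyclic complex of flabby cosheaves, and put $K_n=\ker d_n$. Each $P_{n+1}\to K_n$ is an epimorphism with kernel $K_{n+1}$. By Proposition \ref{prop:length}, all $K_n$ are flabby. By Lemma \ref{lem:basic}, the sectionwise kernel of $P_{n+1}\to K_n$ is then a cosheaf, so it equals $K_{n+1}$. Thus $P$ is sectionwise exact. The converse follows from (V1) and Lemma \ref{lem:soft}(b).

Lemma \ref{lem:quotient} now identifies $\D(\Cosh(X))$ with the homotopy category of all complexes of flabby cosheaves modulo the sectionwise exact ones. Together with (V3), it identifies $\D(\Sh(X))$ with the homotopy category of all complexes of c-soft sheaves modulo the exact ones. These two quotients are equivalent by (V1) and Lemma \ref{lem:soft}(b). This defines $\mathbb D$.

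Finally, by Proposition \ref{prop:length}, a cosheaf $F$ has a bounded flabby resolution $\Gamma_cS$. Then $\mathbb DF=S$, and both sides of the formula in the theorem are $H_n(\Gamma_c(U;S))$.
\end{proof}

\begin{rem}
The bound in Proposition \ref{prop:length} is sharp. On the sphere $X=S^d$, with $d\geq1$, Theorem \ref{thm:steenrod} gives $H_d(X;R_X)\cong R$. Hence $R_X$ has no flabby resolution of length less than $d$.
\end{rem}

\section{Abelian categories of cosheaves and projective cosheaves}\label{sec:abelian}

We return to an arbitrary completely metrizable space $X$. For $x\in X$ and an $R$-module $A$, let $\delta_xA$ be the flabby cosheaf with value $A$ on the open sets containing $x$ and with value $0$ on the others.

Let $P=\bigoplus_iP_{\pi_i}$ be an elementary cosheaf. For $s=(s_i)\in P(X)$, put $|s|=\bigcup_i\pi_i(\supp s_i)$. This set is compact, and $s\in P(V)$ if and only if $|s|\subseteq V$.

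\begin{thm}\label{thm:abelian}
For a completely metrizable space $X$, the following are equivalent:
\begin{enumerate}[{\rm a)}]
\item $\Cosh(X)$ is abelian;
\item every monomorphism in $\Cosh(X)$ is a kernel;
\item $X$ contains no continuum with more than one point;
\item every cosheaf on $X$ is flabby.
\end{enumerate}
\end{thm}

\begin{proof}
a)$\Rightarrow$b) This is part of the definition of an abelian category.

b)$\Rightarrow$c) Let $A$ be a nonzero injective $R$-module. For $x\in X$, let $v_x:\delta_xA\to A_X$ correspond to the identity of $A$. We first show that
\begin{equation}\label{eq:points}
v_x(\alpha)=v_y(\alpha)\ \text{ in }A_X(V)\quad\text{for all }\alpha\in A,
\end{equation}
whenever $x$ and $y$ lie in a continuum $Z\subseteq V$. We use the notation of the proof of Theorem \ref{thm:steenrod}. Both elements are represented by point measures of mass $\alpha$ on $q_0^{-1}Z$. The complex $M(q_\bullet^{-1}Z)$ equals $\Hom_R(\LC(q_\bullet^{-1}Z,R),A)$. Since $A$ is injective, its homology in degree $0$ is
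\[\Hom_R(H^0\LC(q_\bullet^{-1}Z,R),A)=\Hom_R(\LC(Z,R),A)=A.\]
This identification is given by the total mass, so \eqref{eq:points} follows.

Suppose that $X$ contains a continuum with more than one point, and let $a$ be one of its points. By the boundary bumping theorem \cite[Chapter V]{Na}, $a$ lies in arbitrarily small continua with more than one point. We can therefore choose distinct points $a_n\neq a$ and continua $Z_n\supseteq\{a,a_n\}$ whose diameters tend to $0$. Put
\[\textstyle F=\bigoplus_n\delta_{a_n}A,\qquad u=(v_{a_n}):F\to A_X.\]

The morphism $u$ is a monomorphism. Indeed, let $\varphi:G\to F$ satisfy $u\varphi=0$. Then the coordinates of $\varphi(s)$ have sum zero for every $s\in G(X)$. Fix $n$, and choose an open neighbourhood $V$ of $a_n$ that contains no other $a_m$. Write $s=s'+s''$, where $s'$ comes from $G(V)$ and $s''$ comes from $G(X\setminus\{a_n\})$. The $n$th coordinate of $\varphi(s'')$ is zero. All coordinates of $\varphi(s')$ other than the $n$th are zero, so the $n$th is zero as well. Hence $\varphi$ vanishes on $G(X)$. Since $F$ is flabby, $\varphi=0$.

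Every neighbourhood of $a$ contains some $Z_n$. By \eqref{eq:points}, the composite of $v_a$ with $A_X\to\coker u$ is zero. On the other hand, $\bigcap_{V\ni a}F(V)=0$, so every morphism $\delta_aA\to F$ is zero. As $v_a\neq0$, it does not factor through $u$. Thus $u$ is not the kernel of its cokernel, and so it is not a kernel.

c)$\Rightarrow$d) By c), every compact subset of $X$ is totally disconnected, hence zero-dimensional. By Proposition \ref{prop:cover} and Theorem \ref{thm:main}(2), any cosheaf $F$ is the cokernel of a morphism $g:P_1\to P_0$ of elementary cosheaves.

Let $s\in P_0(U)$, and suppose that $s=g(t)$ for some $t\in P_1(X)$. The compact set $|s|\cup|t|$ is zero-dimensional. It is therefore covered by two disjoint open subsets $V,W$ of $X$ with $|s|\subseteq V\subseteq U$. Write $t=t'+t''$ with $t'\in P_1(V)$ and $t''\in P_1(W)$. Then
\[s-g(t')=g(t'')\in P_0(V)\cap P_0(W)=0.\]
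Hence $s\in g(P_1(U))$. This proves that $F(U)\to F(X)$ is injective.

d)$\Rightarrow$a) Let $f:F\to G$ be a morphism of cosheaves. The cosheaves $F$, $G$ and $\coker f$ are flabby. Two applications of Lemma \ref{lem:basic} show that the sectionwise image of $f$, and then $\Ker f$, are cosheaves. Thus $\Cosh(X)$ is closed under kernels and cokernels in the abelian category of precosheaves.
\end{proof}

\begin{thm}\label{thm:proj}
Let $X$ be completely metrizable. Then $\Cosh(X)$ has enough projectives if and only if $X$ has a basis of compact open sets. If $X$ is connected and has more than one point, every projective cosheaf is zero.
\end{thm}

\begin{proof}
Let $P$ be projective. By Proposition \ref{prop:cover}, it is a direct summand of an elementary cosheaf $\bigoplus_iP_{\pi_i}$. So $|s|$ is defined for $s\in P(X)$, and $s\in P(V)$ if and only if $|s|\subseteq V$.

We show that $|s|$ is open. Otherwise, there are points $y_k\notin|s|$ converging to a point $x\in|s|$. Write $x=\pi_i(z)$ with $s_i(z)\neq0$. Evaluation of the $i$th component at $z$ is a morphism $e:P\to\delta_xR$ with $e(s)\neq0$. Define $\rho:\N\cup\{\infty\}\to X$ by $\rho(k)=y_k$ and $\rho(\infty)=x$. Evaluation at $\infty$ is an epimorphism $P_\rho\to\delta_xR$, so $e$ lifts to some $\varphi:P\to P_\rho$. Since $s\in P(X\setminus\{y_k\})$, the locally constant function $\varphi(s)$ vanishes at every $k\in\N$. It then vanishes at $\infty$, which contradicts $e(s)\neq0$.

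Suppose that $X$ is connected and contains two points $x\neq y$. A compact open set that omits a point is empty. Hence $P(X)=P(X\setminus\{x\})+P(X\setminus\{y\})=0$. Since $P$ is flabby, $P=0$.

Suppose that there are enough projectives, and let $V$ be an open neighbourhood of a point $x$. Choose an epimorphism $P\to\delta_xR$ with $P$ projective, and a section $s\in P(V)$ that maps to $1$. Then $s\notin P(X\setminus\{x\})$. So $|s|$ is a compact open set with $x\in|s|\subseteq V$.

Conversely, suppose that the compact open sets form a basis. Each such set $E$ is a zero-dimensional compactum; let $\iota:E\to X$ be the inclusion. For a cosheaf $F$ and a clopen set $E'\subseteq E$, we have $F(E)=F(E')\oplus F(E\setminus E')$. It follows that evaluation at $1\in P_\iota(E)$ is an isomorphism $\Hom(P_\iota,F)\cong F(E)$. Hence $P_\iota$ is projective. Every section of $F$ is a sum of sections over compact open sets, so $F$ is a quotient of a direct sum of these projectives.
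\end{proof}

\begin{rem}
Construction \ref{constr:tower} uses a countable sequence of covers, and it uses completeness to obtain points in the limit. We do not know whether Theorem \ref{thm:main} holds for all locally compact Hausdorff spaces. Section \ref{sec:verdier} uses metrizability only through that theorem, so Theorem \ref{thm:verdier} holds on every locally compact Hausdorff space of finite cohomological dimension that satisfies its conclusions.
\end{rem}

\end{document}
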